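# The value of the minimax of high-dimensional Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tikhomirov and Youssef proved that the convex hull of an $n$-dimensional Brownian motion on $[1,2^{cn}]$ avoids the origin with probability at least $1-1/n$. Kabluchko recently computed this probability exactly. Both results concern the sign of a minimax, and we determine its value. We find the exact law of the distance from the origin to the hull in every dimension, as a Laplace transform in time. On $[1,e^{\alpha n}]$ with $\alpha<2$, this distance is $\sqrt{(1-\alpha/2)n}$ plus a Gaussian fluctuation of order one, and we compute the exact exponential rates of both tails. We also find the largest margin $\kappa\sqrt t$ by which a hyperplane through the origin can avoid the path, and prove a central limit theorem for it.

## 1. Introduction

Let $B$ be a standard Brownian motion in $\mathbb R^n$, and let $K_n(T)=\operatorname{conv}\{B_t:1\le t\le T\}$. Put
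$$
m_n(T)=\max_{|u|=1}\ \min_{1\le t\le T}\langle u,B_t\rangle,\qquad
M_n(T)=\max_{|u|=1}\ \min_{1\le t\le T}\frac{\langle u,B_t\rangle}{\sqrt t}.
$$
The minimax of [TY1] is $-m_n(T)$. The conditions $m_n(T)>0$, $M_n(T)>0$ and $0\notin K_n(T)$ are equivalent. When they hold, $m_n(T)=\operatorname{dist}(0,K_n(T))$. Otherwise $-m_n(T)$ is the radius of the largest ball centred at $0$ and contained in $K_n(T)$.

We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and
$$
\mathcal R(x)=\int_0^\infty e^{-xy-y^2/2}\,dy,\qquad \Psi_n(x)=\sum_{j\ge0}\frac{x^{n+2j}}{(n+2j)!}.
$$

### 1.1 Previous results

Following work of Eldan [E] on a question of Benjamini, Tikhomirov and Youssef [TY1, TY2] proved that $\mathbb P\{m_n(2^{cn})\le0\}\le 1/n$ for some $c>0$ and all large $n$. Kabluchko, Vysotsky and Zaporozhets [KVZ] found the exact absorption probability for symmetric discrete-time walks, with a transition near $e^{2n}$ steps.

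The best previous results in continuous time are due to Kabluchko. In [K1, Theorems 1.1 and 1.4] he proved
$$
\mathbb P\{m_n(T)\le0\}=\frac2\pi\int_0^{\operatorname{arsinh}\sqrt{T-1}}\frac{\Psi_n(x)\,dx}{\sqrt{T-1-\sinh^2x}},\tag{1}
$$
and showed that this tends to $\Phi(\tau)$ when $\log T=2n+2\tau\sqrt n$. In [K2] he proved that the logarithm of the time at which the Brownian hull absorbs the unit ball has the same Gaussian limit.

These results give the sign of the minimax, and its size after the origin has been absorbed. They do not give its size in the regime of the Tikhomirov–Youssef theorem.

### 1.2 New results

**Theorem 1 (exact law).** For all $n\ge1$, $r\ge0$ and $p>0$,
$$
\int_0^\infty \frac{p^2}{2}e^{-p^2t/2}\,\mathbb P\{m_n(1+t)\le r\}\,dt
=2p\varphi(r)\int_0^\infty \Psi_n(x+rp\sinh x)\,e^{-\frac12p^2\sinh^2x}\bigl(1-r\mathcal R(r+p\cosh x)\bigr)\,dx .
$$

This determines the law of $\operatorname{dist}(0,K_n(T))$ for all $n$ and $T$. The case $r=0$ is exactly the Laplace transform of (1). Our proof does not use (1).

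**Theorem 2 (size, fluctuations and tails).**

(a) Let $\psi(m)=m^2$ for $m\ge0$ and $\psi(m)=-\log(1+|m|)$ for $m<0$. For every sequence $T_n\ge2$, with $\lambda_n=\frac12\log T_n$,
$$
\frac{\psi(m_n(T_n))-(n-\lambda_n)}{\sqrt{n+(n-\lambda_n)_+}}\Rightarrow\mathcal N(0,1).
$$
In particular, for $0<\alpha<2$,
$$
m_n(e^{\alpha n})-\sqrt{(1-\alpha/2)n}\ \Rightarrow\ \mathcal N\Bigl(0,\frac{4-\alpha}{8-4\alpha}\Bigr).
$$

(b) For $\alpha>0$ and $\beta\ge0$, put
$$
J(\alpha,\beta)=\max_{z>0}\Bigl[\log z-\frac\beta2(z^2-1)-\frac\alpha2(z-1)\Bigr].
$$
Then $J(\alpha,\beta)>0$ unless $\beta+\alpha/2=1$, and
$$
\begin{aligned}
\mathbb P\{m_n(e^{\alpha n})\le\sqrt{\beta n}\}&=e^{-nJ(\alpha,\beta)+o(n)}&&\text{if }\beta+\alpha/2<1,\\
\mathbb P\{m_n(e^{\alpha n})>\sqrt{\beta n}\}&=e^{-nJ(\alpha,\beta)+o(n)}&&\text{if }\beta+\alpha/2>1.
\end{aligned}
$$

Thus, in the theorem of [TY1], the origin can be replaced by a ball of radius $\sqrt{\beta n}$ whenever $\beta+\frac c2\log2<1$. This range is optimal, and the failure probability has the exponential rate above. In the critical window $\log T=2n+2\tau\sqrt n$, part (a) gives
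$$
\operatorname{dist}(0,K_n(T))^2/\sqrt n\Rightarrow(Z-\tau)_+,\qquad Z\sim\mathcal N(0,1).
$$
The limit $\Phi(\tau)$ of [K1] is the atom of this law at zero.

The construction in [TY1] works by keeping $\langle u,B_t\rangle/\sqrt t$ above a constant. The next theorem identifies the best possible constant. With $D_\nu$ the parabolic cylinder function, define
$$
\mu(\kappa)=\frac12\int_{\mathbb R}\frac{D_{-1/2-iy}(-\kappa)}{D_{-1/2-iy}(\kappa)}\,\frac{dy}{\cosh\pi y},\qquad\kappa\ge0.\tag{2}
$$

**Theorem 3 (optimal scale-invariant margin).** The function $\mu$ is a differentiable increasing bijection from $[0,\infty)$ onto $[\frac12,\infty)$.

(a) There is an absolute constant $C$ such that for all $n,T\ge1$ and $\kappa\ge0$, with $\Delta=\sqrt n-\sqrt{\mu(\kappa)\log T}$,
$$
\mathbb P\{M_n(T)\le\kappa\}\le e^{-\frac12(\Delta-C(1+\kappa))_+^2},\qquad
\mathbb P\{M_n(T)>\kappa\}\le e^{-\frac12(-\Delta-C(1+\kappa))_+^2}.
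$$

(b) For $0<\alpha<2$, let $\kappa_\alpha$ solve $\alpha\mu(\kappa_\alpha)=1$. Then
$$
\sqrt n\,\bigl(M_n(e^{\alpha n})-\kappa_\alpha\bigr)\Rightarrow\mathcal N(0,s_\alpha^2),
$$
where $s_\alpha^2\in(0,\infty)$ is given by (16).

The function $1/\mu$ is the Brownian analogue of Gardner's capacity curve for independent patterns [Ga].

To my knowledge, Theorems 1–3 are new at every positive level $r$, $\beta$, $\kappa$. Their zero-level cases follow from (1). The negative-level part of Theorem 2(a) is essentially the ball theorem of [K2], and we include a short proof for completeness. We do not determine the exact law at negative levels, or the limit of $M_n(e^{\alpha n})$ for $\alpha>2$.

All three theorems rest on an exact identity that turns the $n$-dimensional minimax into a one-dimensional obstacle problem.

## 2. An exact identity for Gaussian minimax problems

Let $X$ be a centred real Gaussian process with continuous paths on a compact metric space $I$. Assume that its Cameron–Martin space $H$ contains a function $h_0\ge1$. Let $f\ge0$ be continuous on $I$, and let $X^1,X^2,\dots$ be independent copies of $X$. Define
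$$
\Delta_n=\max_{u\in S^{n-1}}\min_{t\in I}\Bigl(\sum_{j\le n}u_jX^j_t-f(t)\Bigr),\qquad N=\min\{n\ge1:\Delta_n>0\},
$$
$$
\mathcal E=\min\{\|h\|_H^2:\ h\ge X+f\text{ on }I\}.
$$
Since $\Delta_n$ is nondecreasing in $n$, we have $\{\Delta_n>0\}=\{N\le n\}$. Put $V=N-\varepsilon$, where $\varepsilon$ is independent of $N$ and uniform on $\{0,1\}$.

**Theorem 4.** The variable $N$ is a.s. finite, and $\mathcal E$ has the law of a chi-square variable with $V$ degrees of freedom. Equivalently,
$$
\mathbb E z^V=\mathbb E e^{-\theta\mathcal E/2},\qquad z>0,\quad\theta=z^{-2}-1.\tag{3}
$$
Moreover, with $\delta=\mathbb E\mathcal E$,
$$
\mathbb P\{N>n\}\le e^{-\frac12(\sqrt n-\sqrt\delta)_+^2},\qquad \mathbb P\{N\le n\}\le e^{-\frac12(\sqrt\delta-\sqrt n)_+^2}.\tag{4}
$$

For $f=0$ this is classical conic geometry. For general $f\ge0$, identity (3) can be viewed as a convex case of Taylor's Gaussian kinematic formula, and the limit $d\to\infty$ below is the device of Taylor and Adler [TA]. It serves here as an exact substitute for Gordon's comparison inequality [Go].

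We use two standard facts; see [ALMT, MT]. Let $C\subset\mathbb R^d$ be a closed convex cone that is not a subspace, and let $w_k$ be its conic intrinsic volume of index $d-k$.

* *Steiner formula.* If $g$ is standard Gaussian, then $\operatorname{dist}(g,C)^2$ has the mixture law $\sum_kw_k\chi_k^2$.
* *Crofton formula.* For $1\le n\le d$, a uniformly random $n$-dimensional subspace meets $C\setminus\{0\}$ with probability $2(w_{n-1}+w_{n-3}+\cdots)$.

*Proof of Theorem 4.* Put $p_n=\mathbb P\{\Delta_n>0\}$ and $p_0=p_{-1}=0$. We show that
$$
\sum_{k\ge0}\frac{p_{k+1}-p_{k-1}}2\,z^k=\mathbb Ee^{-\theta\mathcal E/2},\qquad 0<z<1.\tag{5}
$$
The coefficient of $z^k$ is $\mathbb P\{V=k\}$, and $\mathbb Ee^{-\theta\chi_k^2/2}=z^k$. So (5) gives finiteness of $N$ on letting $z\uparrow1$, then the identity in law, and hence (3).

Replacing $f$ by $f+c$ changes $\sqrt{\mathcal E}$ by at most $|c|\,\|h_0\|_H$, and replaces $p_n$ by $\mathbb P\{\Delta_n>c\}$. Both sides of (5) are therefore right-continuous in $c$. Since the variables $\Delta_n$ have only countably many atoms, in each of the next two steps we may assume that $f>0$ and $\mathbb P\{\Delta_n=0\}=0$ for all $n$.

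*Step 1: $I=\{1,\dots,m\}$.* Write $X_i=-\langle\xi_i,g\rangle$, where $\xi_i\in\mathbb R^m$ and $g$ is standard Gaussian. Then $\mathcal E=R(0)^2$, where
$$
R(c)=\min\{|h|:\langle\xi_i,g+h\rangle\ge f_i+c\text{ for all }i\}
$$
is continuous in $c$. For $d>m$, embed $\mathbb R^m$ in $\mathbb R^d$ and set
$$
C_d=\{x\in\mathbb R^d:\langle\xi_i,x\rangle\ge f_i|x|/\sqrt d\text{ for all }i\}.
$$
Because $f>0$, this is a closed convex cone containing no line. For large $d$ it contains a vector representing $h_0$, so it is not a subspace.

Let $G_d$ be the first $d$ rows of an infinite standard Gaussian array with $n$ columns. Its range is a uniformly random subspace. It meets $C_d\setminus\{0\}$ if and only if
$$
\max_{|u|=1}\min_i\bigl(\langle\xi_i,G_du\rangle-f_i|G_du|/\sqrt d\bigr)\ge0.
$$
Since $G_d^{\mathsf T}G_d/d$ tends a.s. to the identity, the left side converges a.s. to a copy of $\Delta_n$. The intersection probability thus tends to $p_n$. By the Crofton formula, $w_k(C_d)\to(p_{k+1}-p_{k-1})/2$.

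Extend $g$ to standard Gaussian vectors $g_d\in\mathbb R^d$. Almost surely $|g_d+h|/\sqrt d\to1$ uniformly over $|h|\le R(1)$. Hence, for each $c\in(0,1)$ and all large $d$,
$$
R(-c)\le\operatorname{dist}(g_d,C_d)\le R(c).
$$
So $\operatorname{dist}(g_d,C_d)^2\to\mathcal E$ a.s. The Steiner formula gives $\sum_kw_k(C_d)z^k=\mathbb Ee^{-\theta\operatorname{dist}(g_d,C_d)^2/2}$. Letting $d\to\infty$ proves (5).

*Step 2: general $I$.* Take increasing finite sets $I_j$ with dense union. By uniform continuity, $\Delta_n(I_j)\to\Delta_n(I)$. Also $\mathcal E(I_j)\uparrow\mathcal E(I)$. Indeed, the minimizers are bounded in $H$, and any weak limit point satisfies the constraints on a dense set, hence on $I$. Thus (5) passes to the limit.

*Step 3: tail bounds.* We use the entropy method, as in [MT]. For finite $I$, the variable $\mathcal E$ is the squared distance from $g$ to a convex set, so $|\nabla\mathcal E|^2=4\mathcal E$. Let $k(s)=\log\mathbb Ee^{s\mathcal E}$ for $s<\frac12$. The Gaussian logarithmic Sobolev inequality gives $sk'-k\le2s^2k'$. Thus $(1-2s)k(s)/s$ is nonincreasing, and it tends to $\delta$ as $s\to0$. Therefore
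$$
k(s)\le \frac{s\delta}{1-2s}\qquad\text{for all }s<\tfrac12 .
$$
Monotone convergence extends this to general $I$. By (3), $\mathbb Ez^V\le e^{\delta(z^2-1)/2}$.

Take $z^2=\sqrt{n/\delta}$ and use $\log z^2\ge1-z^{-2}$. This gives $\mathbb Ez^{V-n}\le e^{-(\sqrt n-\sqrt\delta)^2/2}$. Since $N>n$ implies $V\ge n$, and $N\le n$ implies $V\le n$, Markov's inequality gives (4). ∎

From now on $X=W$ is a real Brownian motion restricted to $I=[1,T]$. Then $\mathcal E$ is the minimum of $\int_0^Th'^2$ over absolutely continuous $h$ with $h(0)=0$ and $h\ge W+f$ on $[1,T]$.

**Lemma 5.** With $F(a)=\max_{1\le t\le T}(W_t+f(t)-at)$, we have $\mathcal E=2\int_0^\infty F(a)_+\,da$.

*Proof.* If $h$ is admissible, then $F(a)_+\le\int_0^T(h'-a)_+\,dt$. Integrating over $a>0$ gives $2\int_0^\infty F_+\le\int_0^Th'^2$.

Conversely, $h(t)=\inf_{a\ge0}(F(a)_++at)$ is concave, nondecreasing, Lipschitz and admissible. By concavity,
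$$
\int_0^T(h'-a)_+\,dt=\max_{0\le t\le T}(h(t)-at)\le F(a)_+ .
$$
Integrating over $a>0$ gives the reverse inequality. ∎

## 3. Proof of Theorem 1

Let $N(r,T)$ and $V(r,T)$ correspond to $f\equiv r$ on $[1,T]$. Then
$$
\{m_n(T)\le r\}=\{N(r,T)>n\},
$$
and $N(r,T)$ is nondecreasing in $T$. Let $\zeta$ be an independent exponential variable of rate $p^2/2$. For $b>0$, put
$$
\omega=\sqrt{p^2+b^2},\qquad\Lambda(b)=rb+\operatorname{arsinh}\frac bp,\qquad
q(b)=\Bigl(1+\frac b\omega\Bigr)\bigl(1-r\mathcal R(r+\omega)\bigr)\varphi(b-r).
$$

**Proposition 6.** For $V=V(r,1+\zeta)$ and all $z>0$,
$$
\mathbb E[z^V;V\ge1]=z\int_0^\infty e^{(z-1)\Lambda(b)}q(b)\,db.\tag{6}
$$
Thus, given $V\ge1$, the variable $V-1$ is Poisson with random mean $\Lambda(b)$, where $b$ has density proportional to $q$. Moreover,
$$
\mathbb P\{V=0\}\le p\varphi(r),\qquad \min(1,b/r)\,\varphi(b-r)\le q(b)\le2\varphi(b-r).\tag{7}
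$$

*Proof.* Let $(\ell_i,c_i)$ be the lengths and slopes of the faces of the concave majorant of $(W_{1+t}-W_1)_{0\le t\le\zeta}$. By Pitman and Uribe Bravo [PU, Proposition 1 and Corollary 2], the lengths sum to $\zeta$, and the pairs form a Poisson process with intensity
$$
e^{-p^2\ell/2}\,\frac{d\ell}{\ell}\,\mathbb P\{W_\ell/\ell\in dc\}=(2\pi\ell)^{-1/2}e^{-(p^2+c^2)\ell/2}\,d\ell\,dc .
$$
This process is independent of $W_1$. For measurable $k\ge0$, the exponential formula gives
$$
\mathbb Ee^{-\frac12\sum_i\ell_ik(c_i)}=\exp\int_{\mathbb R}\Bigl(\frac1{\sqrt{p^2+c^2+k(c)}}-\frac1{\sqrt{p^2+c^2}}\Bigr)dc.\tag{8}
$$

Put $S(a)=\sum_i\ell_i(c_i-a)_+$ and $\sigma(a)=\sum_i\ell_i\mathbf 1_{\{c_i>a\}}$. The function in Lemma 5 is
$$
F(a)=r+W_1-a+S(a),\qquad F'(a)=-1-\sigma(a)\ \text{ a.e.}
$$
Let $A$ be its unique zero. Then $\mathcal E>0$ exactly when $A>0$. In that case, integration by parts gives
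$$
\mathcal E=2\int_0^Aa(1+\sigma(a))\,da=A^2(1+\sigma(A))+\sum_{0<c_i\le A}\ell_ic_i^2 .
$$
Since $W_1=A-S(A)-r$, the conditional density of $A$ given the faces is $(1+\sigma(a))\varphi(r+S(a)-a)$.

Fix $0<z<1$ and $\theta=z^{-2}-1$. Faces with slopes above $a$ and below $a$ are independent, so
$$
\mathbb E[e^{-\theta\mathcal E/2};\mathcal E>0]=\int_0^\infty
\mathbb E\Bigl[(1+\sigma(a))\varphi(r+S(a)-a)e^{-\frac\theta2a^2(1+\sigma(a))}\Bigr]\,
\mathbb E\Bigl[e^{-\frac\theta2\sum_{0<c_i\le a}\ell_ic_i^2}\Bigr]da.\tag{9}
$$
By (8), the second expectation is $\exp\bigl(z\operatorname{arsinh}\frac a{zp}-\operatorname{arsinh}\frac ap\bigr)$.

For the first expectation, apply (8) with $k(c)=2(\eta+s(c-a))\mathbf 1_{\{c>a\}}$, where $s,\eta\ge0$:
$$
\mathbb Ee^{-sS(a)-\eta\sigma(a)}=\frac{a+\sqrt{p^2+a^2}}{s+a+\omega_\eta},\qquad\omega_\eta=\sqrt{p^2+a^2+2\eta}.\tag{10}
$$
Apply $1-\partial_\eta$ and invert the Laplace transform in $s$:
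$$
\mathbb E[(1+\sigma(a))e^{-\eta\sigma(a)};S(a)\in dy]=p\,e^{\operatorname{arsinh}(a/p)}\Bigl(1+\frac y{\omega_\eta}\Bigr)e^{-(a+\omega_\eta)y}\,dy,\qquad y>0.
$$
Now take $\eta=\theta a^2/2$ and substitute $a=zb$, so that $\omega_\eta=\omega$. Since $\varphi(r+y-a)e^{-ay}=\varphi(r+y)e^{ar-a^2/2}$, expression (9) equals
$$
zp\int_0^\infty e^{z\Lambda(b)-b^2/2}\,\frac1\omega\int_0^\infty(\omega+y)\varphi(r+y)e^{-\omega y}\,dy\,db.
$$
The inner integral is $\varphi(r)(1-r\mathcal R(r+\omega))$, because $\int_0^\infty(r+\omega+y)\varphi(r+y)e^{-\omega y}dy=\varphi(r)$. Also
$$
p\varphi(r)e^{\Lambda(b)-b^2/2}=(b+\omega)\varphi(b-r).\tag{11}
$$
So (9) equals the right side of (6). By Theorem 4, applied conditionally on $\zeta$, it also equals the left side. Comparing power series coefficients extends (6) to all $z>0$.

By (10), $S(0)$ is exponential with rate $p$. Hence
$$
\mathbb P\{V=0\}=\mathbb P\{r+W_1+S(0)\le0\}=\int_0^\infty\varphi(r+y)(1-e^{-py})\,dy\le p\varphi(r).
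$$
Finally, $0<\mathcal R(x)<1/x$ gives $\frac{b+\omega}{r+\omega}\le q(b)/\varphi(b-r)\le2$. This proves (7). ∎

Since $2\mathbb P\{V=k\}=\mathbb P\{N\in\{k,k+1\}\}$, Proposition 6 yields
$$
\mathbb P\{N(r,1+\zeta)>n\}=2\sum_{j\ge0}\mathbb P\{V=n+1+2j\}=2\int_0^\infty\Psi_n(\Lambda(b))\,e^{-\Lambda(b)}q(b)\,db.
$$
Use (11) and substitute $b=p\sinh x$, so that $\omega=p\cosh x$ and $db/\omega=dx$. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

**Lemma 7.** Let $r\ge0$ and $T\ge2$ vary along a sequence. Put $\lambda=\frac12\log T$, and suppose $v:=2r^2+\lambda\to\infty$. Then
$$
\frac{N(r,T)-r^2-\lambda}{\sqrt v}\Rightarrow\mathcal N(0,1).
$$

*Proof.* If $p=v/\sqrt{T-1}$, then $1+\zeta\le T$ with probability tending to one. If $p=v^{-1}/\sqrt{T-1}$, the reverse inequality holds with probability tending to one. By monotonicity, it suffices to prove the same limit for $V=V(r,1+\zeta)$ for both choices of $p$. Passing to subsequences, assume that $r^2/v$ converges, and that either $r$ is bounded or $r\to\infty$.

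By (7), $\mathbb P\{V=0\}\le ve^{-v/4}\to0$. Let $b$ be the mixing variable of Proposition 6. By (7), both $b-r$ and $1/b$ are tight. We have $\operatorname{arsinh}(b/p)=\log(b+\omega)-\log p$ and $b\le b+\omega\le2b+v$. Hence
$$
\Lambda(b)=r^2+\lambda+r(b-r)+O_{\mathbb P}(\log v).
$$
If $r$ is bounded, then $r(b-r)=o_{\mathbb P}(\sqrt v)$. If $r\to\infty$, then (7) gives $\liminf q(r+x)\ge\varphi(x)$ for every $x$. Since $\int q\le1$, Scheffé's argument gives $b-r\Rightarrow\mathcal N(0,1)$.

By the central limit theorem for Poisson variables, applied conditionally on $b$, the variable $(V-1-\Lambda(b))/\sqrt{r^2+\lambda}$ is asymptotically standard normal and asymptotically independent of $b-r$. The two variances add up to $(r^2+\lambda)+r^2=v$. ∎

### Part (a)

Fix $x\in\mathbb R$. Dropping the index $n$ from $T$ and $\lambda$, put
$$
s=\sqrt{n+(n-\lambda)_+},\qquad y=n-\lambda+xs.
$$
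We must show $\mathbb P\{\psi(m_n(T))\le y\}\to\Phi(x)$. Passing to subsequences, we may assume that $y\ge0$ throughout or that $y<0$ throughout.

*Case $y\ge0$.* Put $r=\sqrt y$. The event is $\{N(r,T)>n\}$, and $r^2+\lambda=n+xs$. Since $\lambda\le n+O(\sqrt n)$, we have $2r^2+\lambda=2n-\lambda+2xs\sim s^2$. Lemma 7 gives the limit $\Phi(x)$.

*Case $y<0$.* Now $s\sim\sqrt n$, and the event is $\{m_n(T)\le-R\}$ with $R=e^{-y}-1>0$. Set
$$
t_0=\max(1,R^2/n^2),\qquad t_1=n^4(1+R)^2,\qquad K^{(i)}=\operatorname{conv}\{B_t:t_i\le t\le T\}.
$$
For $i=0,1$ we have $\frac12\log(T/t_i)=n+xs+O(\log n)$. By Brownian scaling and Lemma 7 with $r=0$,
$$
\mathbb P\{0\in K^{(i)}\}\to\Phi(x).
$$

Suppose $0\notin K^{(0)}$. If $t_0=1$, then $m_n(T)>0$. If $t_0>1$, then $m_n(T)\ge-\max_{t\le t_0}|B_t|$, and Doob's inequality gives $\mathbb P\{\max_{t\le t_0}|B_t|\ge R\}\le1/n$. Thus $\limsup\mathbb P\{m_n(T)\le-R\}\le\Phi(x)$.

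For the lower bound, fix $w\in\mathbb R^n\setminus\{0\}$. Condition on $K^{(1)}-B_{t_1}$ and on the component of $B_{t_1}$ orthogonal to $w$. By convexity, the event $\{0\in K^{(1)},\,w\notin K^{(1)}\}$ confines the remaining component to an interval of length at most $|w|$. Its probability is therefore at most $|w|/\sqrt{2\pi t_1}$.

Apply this to the $2n$ points $\pm\sqrt n\,Re_j$, whose convex hull contains the ball of radius $R$. We obtain
$$
\mathbb P\{m_n(T)\le-R\}\ge\mathbb P\{0\in K^{(1)}\}-n^{-1/2}.
$$
This proves the first assertion of (a). The second follows by the delta method.

### Part (b)

Put $r=\sqrt{\beta n}$ and $T=e^{\alpha n}$. For $a>0$, let $\zeta_a$ be the exponential time with $p^2=e^{-an}$. For fixed $z>0$,
$$
e^{(z-1)\Lambda(b)}\varphi(b-r)=p^{1-z}e^{(z^2-1)r^2/2}\,(b+\omega)^{z-1}\varphi(b-zr).
$$
Insert this in (6), and use (7) and $b\le b+\omega\le2b+1$. For a lower bound, restrict to $b\in[zr+1,zr+2]$. For an upper bound, note also that $\mathbb P\{V=0\}\le p\varphi(r)\le p^{1-z}e^{(z^2-1)r^2/2}$. We find that $\mathbb Ez^V$ equals $p^{1-z}e^{(z^2-1)r^2/2}$ up to a factor $n^{O(1)}$. Hence
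$$
\frac1n\log\mathbb Ez^{V(r,1+\zeta_a)}\to\frac\beta2(z^2-1)+\frac a2(z-1).
$$
The limit is a finite differentiable function of $\log z\in\mathbb R$, so the Gärtner–Ellis theorem applies to $V/n$. The rate function is convex, is continuous on $(0,\infty)$, vanishes only at $\beta+a/2$, and equals $J(a,\beta)$ at $1$. It remains to replace the random horizon by $T$.

Define $P(t)=\mathbb P\{N(r,t)>n\}$ if $\beta+\alpha/2<1$, and $P(t)=\mathbb P\{N(r,t)\le n\}$ if $\beta+\alpha/2>1$. For $a$ near $\alpha$, we have just shown
$$
\widehat P(a):=\mathbb E\,P(1+\zeta_a)=e^{-nJ(a,\beta)+o(n)}.
$$
The function $P$ is monotone, and for large $n$ both $\{1+\zeta_\alpha\le T\}$ and its complement have probability at least $1/3$. Thus $P(T)\le3\widehat P(\alpha)$, which is the upper bound.

For the lower bound, fix a small $\epsilon>0$. If $\beta+\alpha/2<1$, then $P$ is nondecreasing, so
$$
\widehat P(\alpha-\epsilon)\le P(T)+\mathbb P\{\zeta_{\alpha-\epsilon}>T-1\}.
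$$
The last term is superexponentially small. Let $\epsilon\downarrow0$ and use the continuity of $J$.

If $\beta+\alpha/2>1$, then $P$ is nonincreasing. On $[0,T]$, the density of $\zeta_{\alpha+\epsilon}$ is at most $2e^{-\epsilon n}$ times that of $\zeta_\alpha$. Therefore
$$
\widehat P(\alpha+\epsilon)\le P(T)+2e^{-\epsilon n}\widehat P(\alpha).
$$
By the definition of $J$, we have $J(\alpha+\epsilon,\beta)\le J(\alpha,\beta)+\epsilon/2$. So the last term is negligible compared with the left side. Letting $\epsilon\downarrow0$ completes the proof. ∎

## 5. Proof of Theorem 3

Take $f(t)=\kappa\sqrt t$ and $L=\log T$, and write $\mathcal E(\kappa)$ for the corresponding energy. Now $\{M_n(T)\le\kappa\}=\{N>n\}$.

### 5.1 The energy as an additive functional

Let $U_v=e^{-v/2}W_{e^v}$, a stationary Ornstein–Uhlenbeck process with covariance $e^{-|v-v'|/2}$. For $A\subset\mathbb R$, put
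$$
\rho_A(s)=\sup_{v\in A}\frac{(U_v+\kappa)_+}{2\cosh((v-s)/2)},\qquad\rho=\rho_{\mathbb R}.
$$
The process $\rho$ is stationary. In this section we *define* $\mu(\kappa)=\mathbb E\rho(0)^2$. Section 5.2 shows that this agrees with (2).

By Lemma 5, $\mathcal E(\kappa)$ is twice the area of
$$
\{(a,b)\in(0,\infty)^2:\ W_t+\kappa\sqrt t>at+b\text{ for some }t\in[1,T]\}.
$$
Substitute $a=ye^{-s/2}$ and $b=ye^{s/2}$. Then $da\,db=y\,dy\,ds$, and the condition becomes $y<\rho_{[0,L]}(s)$. Hence
$$
\mathcal E(\kappa)=\int_{\mathbb R}\rho_{[0,L]}(s)^2\,ds.
$$
In particular, $\mathcal E(\kappa)$ is convex in $\kappa$.

Let $Q_d(s)=\sup_{|v-s|\ge d}(U_v+\kappa)^2e^{-|v-s|}$. Summing over unit intervals and using stationarity,
$$
\|Q_d(s)\|_2\le C(1+\kappa)^2e^{-d}.\tag{12}
$$
If $A\supset[s-d,s+d]$, then $0\le\rho(s)^2-\rho_A(s)^2\le Q_d(s)$. If $\operatorname{dist}(s,A)\ge d$, then $\rho_A(s)^2\le Q_d(s)$. Take $d=\operatorname{dist}(s,\{0,L\})$ and integrate over $s$ to get
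$$
\Bigl\|\mathcal E(\kappa)-\int_0^L\rho(s)^2ds\Bigr\|_2\le C(1+\kappa)^2.\tag{13}
$$
Thus $|\sqrt{\mathbb E\mathcal E(\kappa)}-\sqrt{\mu(\kappa)L}|\le C(1+\kappa)$, with a new absolute constant. Together with (4), this proves part (a).

### 5.2 Evaluation of $\mu$

We use the martingale method for square-root boundaries, which goes back to Shepp [S]. Let
$$
\tau=\inf\{t:W_t+\kappa\sqrt t=1\}\in(0,\infty),\qquad Y=\tau^{-1/2}.
$$
By Girsanov's theorem, Brownian motion with drift $c$ reaches the curve $1-\kappa\sqrt t$ with probability
$$
\mathbb Ee^{cW_\tau-c^2\tau/2}=\mathbb Ee^{c-c\kappa\sqrt\tau-c^2\tau/2}.\tag{14}
$$
For $c>0$ this probability is one, so $\mathbb Ee^{-c\kappa\sqrt\tau-c^2\tau/2}=e^{-c}$. Multiply by $c^{\nu-1}$ and integrate over $c>0$, first for real $\nu>0$ and then, by Fubini's theorem, for $\operatorname{Re}\nu>0$. This gives
$$
I_\nu(\kappa)\,\mathbb EY^\nu=\Gamma(\nu),\qquad
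I_\nu(\kappa):=\int_0^\infty x^{\nu-1}e^{-\kappa x-x^2/2}dx=\Gamma(\nu)e^{\kappa^2/4}D_{-\nu}(\kappa).
$$
In particular $I_\nu(\kappa)\ne0$.

We have $\rho(0)=\sup_{t>0}(W_t+\kappa\sqrt t)/(1+t)$. By Brownian scaling, $\mathbb P\{\rho(0)^2\ge a\}$ is the probability (14) with $c=-a$. Integrate over $a>0$ and substitute $a=xY$:
$$
\mu(\kappa)=\int_0^\infty e^{\kappa x-x^2/2}g(x)\,dx,\qquad g(x)=\mathbb E[Ye^{-xY}].
$$
Both factors lie in $L^2(0,\infty)$, since $\|g\|_2\le\mathbb E\sqrt{Y/2}<\infty$. For $\nu=\frac12+iy$,
$$
\int_0^\infty x^{-\nu}g(x)\,dx=\Gamma(1-\nu)\,\mathbb EY^\nu=\frac{\pi}{\cosh(\pi y)\,I_\nu(\kappa)}.
$$
The Mellin–Parseval formula therefore gives the absolutely convergent integral
$$
\mu(\kappa)=\frac12\int_{\mathbb R}\frac{I_{1/2+iy}(-\kappa)}{I_{1/2+iy}(\kappa)}\,\frac{dy}{\cosh\pi y},
$$
which is (2).

### 5.3 Shape of $\mu$

The substitution $x=t/(1+t)$ gives
$$
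\rho(0)=\max_{0\le x\le1}\bigl(W^\circ_x+\kappa\sqrt{x(1-x)}\bigr),
$$
where $W^\circ$ is a Brownian bridge. This is nonnegative and convex in $\kappa$, so $\sqrt\mu=\|\rho(0)\|_2$ is convex. For each $\kappa$, the maximizer $x^*$ is a.s. unique [KP, Lemma 2.6]. By dominated convergence, $\mu$ is differentiable, with
$$
\mu'(\kappa)=2\,\mathbb E\bigl[\rho(0)\sqrt{x^*(1-x^*)}\bigr].
$$
At $\kappa=0$, the pair $(x^*,\rho(0))$ has the classical density
$$
\sqrt{2/\pi}\;y^2\,(x(1-x))^{-3/2}\,e^{-y^2/(2x(1-x))}.
$$
So $x^*$ is uniform and $\rho(0)=\sqrt{x^*(1-x^*)}\,\chi_3$, with an independent chi variable $\chi_3$. Hence $\mu(0)=\frac12$ and $\mu'(0)=\frac23\sqrt{2/\pi}$.

By convexity of $\sqrt\mu$, the function $\mu$ increases strictly to infinity, and
$$
\frac{\mu'(\kappa)^2}{\mu(\kappa)}\ge\frac{\mu'(0)^2}{\mu(0)}=\frac{16}{9\pi}>\frac12.\tag{15}
$$

### 5.4 A central limit theorem for the energy

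Fix $\kappa>0$. We use the following case of [Bi, Theorem 21.1]. Let $(\eta_j)$ be a stationary square-integrable sequence obtained by applying a fixed function to the shifts of an i.i.d. sequence $(\xi_j)_{j\in\mathbb Z}$. Suppose that
$$
\sum_{d\ge1}\bigl\|\eta_0-\mathbb E[\eta_0\mid\xi_{-d},\dots,\xi_d]\bigr\|_2<\infty.
$$
Then $\Sigma^2=\sum_{j\in\mathbb Z}\operatorname{Cov}(\eta_0,\eta_j)$ converges absolutely. If $\Sigma^2>0$, the partial sums satisfy the central limit theorem with variance $\Sigma^2$.

Write $U_v=\int_{-\infty}^ve^{-(v-w)/2}\,d\widetilde W_w$. Let $\xi_j$ be the increment path of the Brownian motion $\widetilde W$ on $[j,j+1]$, and let $\eta_j=\int_j^{j+1}\rho(s)^2ds$.

To approximate $\eta_0$, restrict the supremum defining $\rho$ to $|v|\le d$, and then replace $U_v$ by $U_v-e^{-(v+d)/2}U_{-d}$. The result depends only on $\xi_{-d},\dots,\xi_d$. By (12), the restriction changes $\eta_0$ by $O(e^{-d})$ in $L^2$. For $s\in[0,1]$, the replacement changes the supremum by at most $e^{-d/2}|U_{-d}|$. The total $L^2$ error is thus $O(e^{-d/2})$, and the theorem applies. Write $\Sigma^2(\kappa)$ for the resulting variance. By (13), $\operatorname{Var}\mathcal E(\kappa)/L\to\Sigma^2(\kappa)$.

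We claim that $\Sigma^2(\kappa)>2\mu(\kappa)$. Let
$$
Z_L=\tfrac12(U_0+U_L)+\tfrac14\int_0^LU_v\,dv.
$$
Then $\operatorname{Cov}(Z_L,U_v)=1$ for all $v\in[0,L]$, and $\operatorname{Var}Z_L=1+L/4$. Exponential tilting by $Z_L$ therefore shifts $U$ by a constant on $[0,L]$. This gives
$$
\frac d{d\kappa}\mathbb E\mathcal E(\kappa)=\operatorname{Cov}(\mathcal E(\kappa),Z_L).
$$
The convex functions $\mathbb E\mathcal E(\cdot)/L$ converge to $\mu$, so their derivatives at $\kappa$ converge to $\mu'(\kappa)$. By Cauchy–Schwarz and (15),
$$
\Sigma^2(\kappa)\ge4\mu'(\kappa)^2>2\mu(\kappa).
$$
In particular $\Sigma^2(\kappa)>0$. By (13),
$$
\frac{\mathcal E(\kappa)-\mu(\kappa)L}{\sqrt L}\Rightarrow\mathcal N(0,\Sigma^2(\kappa)).
$$

### 5.5 Proof of part (b)

Take $L=\alpha n$ and $\kappa=\kappa_\alpha$, so that $\mu(\kappa)L=n$. Fix $x\in\mathbb R$ and put $\kappa_n=\kappa+x/\sqrt n$.

Let $0<\epsilon<\kappa$. For $x\neq0$ and large $n$, convexity places the difference quotient of $\mathcal E/L$ between $\kappa$ and $\kappa_n$ between the difference quotients over $[\kappa-\epsilon,\kappa]$ and $[\kappa,\kappa+\epsilon]$. These two converge in probability to the corresponding quotients of $\mu$. Letting $\epsilon\downarrow0$ gives
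$$
\mathcal E(\kappa_n)-\mathcal E(\kappa)=x\alpha\mu'(\kappa)\sqrt n+o_{\mathbb P}(\sqrt n).
$$
Consequently,
$$
\frac{\mathcal E(\kappa_n)-n}{\sqrt n}\Rightarrow\mathcal N\bigl(x\alpha\mu'(\kappa),\ \alpha\Sigma^2(\kappa)\bigr).
$$

Let $N$ and $V$ correspond to $\kappa_n$. By (4) and (13), $V/n\to1$ in probability. Put $\phi(u)=\mathbb Ee^{iu(\chi_1^2-1)}=1-u^2+o(u^2)$. Theorem 4 gives
$$
\mathbb Ee^{it(\mathcal E(\kappa_n)-n)/\sqrt n}=\mathbb E\bigl[e^{it(V-n)/\sqrt n}\,\phi(t/\sqrt n)^V\bigr].
$$
The factor $\phi(t/\sqrt n)^V$ has modulus at most one and tends to $e^{-t^2}$ in probability. Hence
$$
\frac{V-n}{\sqrt n}\Rightarrow\mathcal N\bigl(x\alpha\mu'(\kappa),\ \alpha\Sigma^2(\kappa)-2\bigr).
$$
The variance is positive, because $\Sigma^2(\kappa)>2\mu(\kappa)=2/\alpha$. Since $|N-V|\le1$,
$$
\mathbb P\{M_n(e^{\alpha n})\le\kappa_n\}=\mathbb P\{N>n\}\to\Phi(x/s_\alpha),
$$
where
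$$
s_\alpha^2=\frac{\alpha\Sigma^2(\kappa_\alpha)-2}{\alpha^2\mu'(\kappa_\alpha)^2}.\tag{16}
$$
This completes the proof of Theorem 3. ∎
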